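\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_t}

\begin{document}

\title{A short pathwise proof of permanence and extinction\\
for regime-switching predator-prey models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion of Bao and Shao for
permanence and extinction in a regime-switching predator-prey model with
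Beddington-DeAngelis functional response. The equation for the prey alone is
solved explicitly, and the full system is compared with it along each path.
One identity gives the limit law of the prey when the predator dies out. One
further application of It\^o's formula gives permanence of both species and a
stationary distribution in the open quadrant. The proof needs no moment
estimates, no nondegeneracy of the noise, and no general theory of switching
diffusions or of stochastic persistence.
\end{abstract}

\section{Introduction}

A prey population may thrive in one season and decline in another, and a
predator that feeds on it is exposed to the same changes. Whether the two
species survive then depends on how good and bad periods balance in the long
run. Let $X_t$ and $Y_t$ be the sizes of the prey and predator populations. A
model that includes both seasonal changes and small continual fluctuations is
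\begin{equation}\label{model}
\begin{cases}
\dd X_t=X_t\Big(a_1(\La_t)-b_1(\La_t)X_t-\dfrac{c_1(\La_t)Y_t}{M_t}\Big)\dd t
        +\alpha(\La_t)X_t\,\dd B_1(t),\\[3mm]
\dd Y_t=Y_t\Big(-a_2(\La_t)-b_2(\La_t)Y_t+\dfrac{c_2(\La_t)X_t}{M_t}\Big)\dd t
        +\beta(\La_t)Y_t\,\dd B_2(t),
\end{cases}
\end{equation}
where $X_0=x_0>0$, $Y_0=y_0>0$, and
\[
M_t=m_1(\La_t)+m_2(\La_t)X_t+m_3(\La_t)Y_t
\]
is the Beddington-DeAngelis denominator. The environment $(\La_t)$ is an
irreducible Markov chain on $\cS=\{1,\dots,N\}$ with generator $Q$, stationary
distribution $(\mu_i)$ and arbitrary initial state. It is independent of the
Brownian motions $B_1,B_2$. The functions $a_k,b_k,c_k,m_l$ on $\cS$ are
positive, and $\alpha,\beta$ are arbitrary real functions. The dependence
between $B_1$ and $B_2$ plays no role in the estimates. When we speak of a
stationary distribution of $(X_t,Y_t,\La_t)$, this process is of course taken
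to be time-homogeneous Markov: $(B_1,B_2)$ is then a planar Brownian motion
with any constant correlation in $[-1,1]$.

For $N=1$, Du et al.\ \cite{DNY} found the threshold between extinction and
permanence, relying on an argument of Rudnicki \cite{Rud} for the limit law of
the prey. Bao-Shao \cite{BS} extended the criterion to all $N$ by means of the
recurrence theory of switching diffusions \cite{Sh,YZ}. General methods have
since been developed for such questions. Hening-Nguyen \cite{HN} and Bena\"im
\cite{Ben} derived persistence from the growth rates at invariant measures on
the boundary; Hening-Li \cite{HL} applied this approach to switching models,
including Beddington-DeAngelis dynamics; F\"oldes-Stacy \cite{FS} and
Nguyen-Nguyen \cite{NN} gave general extinction criteria; and Bena\"im et al.\
\cite{BHT} showed how to pass from extinction to convergence in distribution.
For Gause systems without switching, S\'anchez et al.\ \cite{SVR} constructed
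the coexistence law directly, from moments of order greater than one and a
classification of the boundary invariant measures. Our purpose is to show that
for \eqref{model} a much more elementary argument suffices.

The criterion is expressed through two logistic processes,
\begin{align}
\dd\varphi_t&=\varphi_t\big(a_1(\La_t)-b_1(\La_t)\varphi_t\big)\dd t
  +\alpha(\La_t)\varphi_t\,\dd B_1(t), &\varphi_0&=x_0,\label{phi}\\
\dd\psi_t&=\psi_t\Big(\frac{c_2(\La_t)}{m_2(\La_t)}-a_2(\La_t)
  -b_2(\La_t)\psi_t\Big)\dd t+\beta(\La_t)\psi_t\,\dd B_2(t),
  &\psi_0&=y_0.\label{psi}
\end{align}
Put
\begin{gather*}
r_1=\sum_{i\in\cS}\mu_i\Big(a_1(i)-\frac{\alpha^2(i)}2\Big),\qquad
r_2=\sum_{i\in\cS}\mu_i\Big(\frac{c_2(i)}{m_2(i)}-a_2(i)-\frac{\beta^2(i)}2\Big),\\
g(x,i)=\frac{c_2(i)x}{m_1(i)+m_2(i)x}-a_2(i)-\frac{\beta^2(i)}2 .
\end{gather*}
We call a process with stationary distribution $\pi$ \emph{positive recurrent}
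if, from every initial state, it reaches every open set of positive
$\pi$-measure in finite mean time. For \eqref{phi} and \eqref{psi} with a
nowhere vanishing noise coefficient, these are all the nonempty open sets
(Lemma \ref{rec}). The result we prove is \cite[Theorem 1.1]{BS}.

\begin{thm}[Bao-Shao]\label{main}
Let $(X_t,Y_t,\La_t)$ be given by \eqref{model}.
\begin{itemize}
\item[(i)] If $r_1<0$, then $X_t\to0$ and $Y_t\to0$ a.s.
\item[(ii)] If $r_1>0$, then $(\varphi_t,\La_t)$ is positive recurrent, with a
unique stationary distribution $\pi^\varphi$ on $(0,\infty)\times\cS$. If
moreover
\[
\lambda:=\sum_{i\in\cS}\int_0^\infty g(x,i)\,\pi^\varphi(\dd x,i)<0,
\]
then $Y_t\to0$ a.s., $\limsup_{t\to\infty}X_t>0$ a.s., and the law of
$(X_t,\La_t)$ converges weakly to $\pi^\varphi$.
\item[(iii)] If $r_2>0$, then $(\psi_t,\La_t)$ is positive recurrent, with a
unique stationary distribution $\pi^\psi$ on $(0,\infty)\times\cS$. If moreover
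$r_1>0$ and
\[
\bar\lambda:=\lambda-r_2+\sum_{i\in\cS}\int_0^\infty b_2(i)\,y\,\pi^\psi(\dd y,i)>0,
\]
then $\limsup_{t\to\infty}X_t>0$ and $\limsup_{t\to\infty}Y_t>0$ a.s., and
$(X_t,Y_t,\La_t)$ has a stationary distribution on $(0,\infty)^2\times\cS$.
\end{itemize}
\end{thm}

In (iii) we state explicitly that the stationary distribution lives in the
open quadrant, since on the closed quadrant $\delta_{(0,0)}\otimes\mu$ is
always stationary.

The proof, given in the next section, is simpler than the earlier ones in
three places. First, the ergodic properties of $\varphi$ and $\psi$ are read
off from an explicit stationary solution, so the ergodic theory of switching
diffusions is not needed. Second, we keep the exact identity \eqref{id} for
$\ln(\varphi_t/X_t)$. In case (ii) it gives $X_t/\varphi_t\to1$ by
monotonicity, which replaces the perturbed equations of \cite{BS} and the
tightness and uniform convergence conditions of \cite{BHT}. Third, in case
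(iii), It\^o's formula for $\ln(1+Y_t)$ bounds from below the time average of
the \emph{bounded} function
\[
\frac{X_t}{1+X_t}\cdot\frac{Y_t}{1+Y_t},
\]
which vanishes on \emph{both} axes. This removes the higher moment estimates
and the study of the process on the boundary used in \cite{DNY,SVR}, as well
as the comparison of $Y$ with $\psi$ used in \cite{BS,DNY}.

Several ingredients are borrowed. The closest earlier argument is that of
\cite[Theorem 2.2]{DNY}, also used in \cite{BS}: the idea of controlling the
average of $\varphi-X$ by that of $Y$, and hence the growth of $\ln Y$, comes
from there, and Lemma \ref{comp} is a sharper form of it. Coupling a solution
to a boundary solution is a known way to identify limit laws (see \cite{NY}),
and the logarithm of their ratio is used for comparison in \cite{SVR}. Without
switching, the stationary solution of the logistic equation is classical
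\cite{Arn}. Correcting a Lyapunov function by a solution of a linear equation
for $Q$ is standard \cite{BS,Sh}, and functions that combine $\ln y$ with a
term like $\ln(1+y)$ appear in \cite{HN}. The passage from occupation of a
compact set to a stationary distribution is due to Foguel \cite{Fog}; see also
\cite[Section 12.1]{MT}. None of the results of these works is assumed below.

\section{Proof of the main result}

Coefficients written without an argument are evaluated at the current state of
$\La$. We write $\av{H}=t^{-1}\int_0^tH_s\,\dd s$. The letter $C$ denotes
positive constants that depend only on the coefficients of the model, and
$o(1)$ denotes terms that tend to $0$ a.s.\ as $t\to\infty$. Besides It\^o's
formula and Birkhoff's ergodic theorem, we use two textbook facts:
\begin{itemize}
\item $t^{-1}\int_0^tH_s\,\dd B(s)\to0$ a.s.\ if $B$ is a Brownian motion and
$H$ is bounded and progressively measurable;
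\item the time shifts of a stationary irreducible finite Markov chain in
continuous time and of Brownian increments are mixing, and a product of mixing
flows is mixing.
\end{itemize}

In the unknowns $\ln X_t-\int_0^t\alpha\,\dd B_1$ and
$\ln Y_t-\int_0^t\beta\,\dd B_2$, the system \eqref{model} is, for each sample
point, a locally Lipschitz ordinary differential equation. The drifts of
$\ln X$ and $\ln Y$ are bounded above. Hence $X$ and $Y$ are bounded on bounded
time intervals, and then so are these drifts. The solution is therefore
unique, global and positive, and it depends continuously on $(x_0,y_0)$.

We begin with the auxiliary processes. Both have the form
\begin{equation}\label{log}
\dd Z_t=Z_t(a-bZ_t)\,\dd t+\sigma Z_t\,\dd W_t,\qquad Z_0=z>0,
\end{equation}
where $a,b,\sigma$ are functions on $\cS$, $b>0$, and $W$ is a Brownian motion
independent of $\La$. Set $\rho=\sum_i\mu_i(a(i)-\frac12\sigma^2(i))$. By a
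\emph{test function} we mean a bounded function $f$ on $(0,\infty)\times\cS$
such that each $u\mapsto f(\e^u,i)$ is uniformly continuous. Examples are $g$
and all continuous functions with compact support.

\begin{lem}[Key lemma]\label{key}
Let $\rho>0$. Then $(Z_t,\La_t)$ has a unique stationary distribution $\pi$ on
$(0,\infty)\times\cS$. For every initial state and every test function $f$,
\begin{gather}
\av{f(Z,\La)}\to\pi(f)\ \text{ a.s.},\qquad \E f(Z_t,\La_t)\to\pi(f),\label{erg}\\
\av{bZ}\to\rho\ \text{ a.s.},\qquad
\sum_{i\in\cS}\int_0^\infty b(i)\,x\,\pi(\dd x,i)=\rho.\label{mean}
\end{gather}
The second limit in \eqref{erg} is uniform for $z$ in compact subsets of
$(0,\infty)$.
\end{lem}

\begin{proof}
The statement concerns only the law of $(\La,W)$, so we may take $\La$
stationary and both processes indexed by $\R$. The chain started at $i$ is
recovered by conditioning on $\{\La_0=i\}$, which has probability $\mu_i>0$.
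Put
\[
S_t=\int_0^t\Big(a-\frac{\sigma^2}2\Big)\dd s+\int_0^t\sigma\,\dd W,\qquad
I_t=\int_{-\infty}^tb\,\e^{S_s}\,\dd s .
\]
(The stochastic integral is a finite combination of increments of $W$, so it
also makes sense for $t<0$.) Almost surely $S_t/t\to\rho$ as $t\to\pm\infty$.
Hence $I_t$ is finite, and $t^{-1}\ln I_t\to\rho$ as $t\to+\infty$. By It\^o's
formula,
\begin{equation}\label{expl}
Z_t=\frac{\e^{S_t}}{z^{-1}+I_t-I_0},\qquad\text{and}\qquad
Z_t^*:=\frac{\e^{S_t}}{I_t}
\end{equation}
is the solution of \eqref{log} started at $1/I_0$. Since $I_t\to\infty$,
\begin{equation}\label{sync}
Z_t^*/Z_t=1+(z^{-1}-I_0)/I_t\to1\quad\text{a.s., locally uniformly in }z .
\end{equation}

Now $1/Z_t^*=\int_{-\infty}^0b(\La_{t+s})\e^{S_{t+s}-S_t}\dd s$ is a fixed
function of the chain and the Brownian increments, shifted by $t$. So
$(Z_t^*,\La_t)$ is stationary and mixing. As $Z_0^*$ depends only on the past,
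the law $\pi$ of $(Z_0^*,\La_0)$ is a stationary distribution. Birkhoff's
theorem gives $\av{f(Z^*,\La)}\to\pi(f)$, and mixing gives
$\E[f(Z_t^*,\La_t)\mid\La_0=i]\to\pi(f)$. By \eqref{sync} we may replace $Z^*$
by $Z$ in both limits. This proves \eqref{erg}, with the stated uniformity,
and hence the uniqueness of $\pi$.

Finally, $bZ$ and $bZ^*$ are the logarithmic derivatives of the denominators in
\eqref{expl}, so both $\av{bZ}$ and $\av{bZ^*}$ tend to $\rho$. Birkhoff's
theorem for the positive process $bZ^*$ completes the proof of \eqref{mean}.
\end{proof}

The next lemma supplies the words ``positive recurrent'' in Theorem \ref{main}
and is used for nothing else.

\begin{lem}\label{rec}
If $\rho>0$, then $(Z_t,\La_t)$ is positive recurrent. If in addition $\sigma$
has no zeros, then $\pi$ has full support.
\end{lem}

\begin{proof}
The vector $a-\frac12\sigma^2-\rho$ has $\mu$-mean zero, so it equals $Q\xi$
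for some vector $\xi\ge0$. The generator $\mathcal L$ of $(Z_t,\La_t)$, applied
to $V(z,i)=z-\ln z+\xi_i\ge0$, gives
\begin{equation}\label{drift}
\mathcal LV=-\rho+(a+b)z-bz^2\le-\rho/2+C\one_J(z)
\end{equation}
for some compact interval $J\subset(0,\infty)$. Let $\tau$ be the hitting time
of an open set $U$ with $\pi(U)>0$. By the uniformity in \eqref{erg}, there are
$T,p>0$ such that $\p((Z_T,\La_T)\in U)\ge p$ for all initial states in
$J\times\cS$. For any initial state $(z,i)$, the Markov property then yields
\[
p\,\E\int_0^\tau\one_J(Z_s)\,\dd s
=\int_0^\infty p\,\p(\tau>s,\ Z_s\in J)\,\dd s
\le\int_0^\infty\p(s<\tau\le s+T)\,\dd s\le T .
\]
By \eqref{drift} and Dynkin's formula, with the usual localization,
$\frac\rho2\,\E\tau\le V(z,i)+CT/p<\infty$.

If $\sigma$ has no zeros, then, given $\La$, the path $(S_t)_{0\le t\le1}$ has
full support among continuous paths starting at $0$. By \eqref{expl}, $Z_1$ is
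a continuous function of this path, and it takes every positive value
(consider $S_t=kt$, $k\in\R$). Thus $(Z_1,\La_1)$ has full support for every
initial state, and so does $\pi$.
\end{proof}

We now compare \eqref{model} with \eqref{phi}.

\begin{lem}\label{comp}
The process $D_t=\ln(\varphi_t/X_t)$ is nonnegative, and
\begin{equation}\label{id}
D_t+\int_0^tb_1(\varphi_s-X_s)\,\dd s=\int_0^t\frac{c_1Y_s}{M_s}\,\dd s
\le C\int_0^tY_s\,\dd s .
\end{equation}
If $r_1>0$, then
\begin{equation}\label{two}
\lambda-C\av{Y}+o(1)\le\frac{\ln Y_t}t\le\lambda+o(1).
\end{equation}
\end{lem}

\begin{proof}
The noise cancels in $D$, leaving $D_0=0$ and $\dot D=c_1Y/M-b_1(\varphi-X)$.
This is \eqref{id}. Since $\dot D>0$ whenever $D\le0$, we have $D\ge0$, that
is, $X\le\varphi$.

Write $F(x,y)=c_2x/(m_1+m_2x+m_3y)$. Then
\[
\dd\ln Y_t=\big(g(\varphi_t,\La_t)-R_t\big)\dd t+\beta\,\dd B_2(t),\qquad
R:=b_2Y+F(\varphi,0)-F(X,Y).
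\]
On $[0,\infty)^2$ the function $F$ is nondecreasing in $x$ and nonincreasing in
$y$, with bounded partial derivatives. Hence $0\le R\le C(\varphi-X+Y)$, and
\eqref{id} gives $0\le\av{R}\le C\av{Y}$. Since $\av{g(\varphi,\La)}\to\lambda$
by \eqref{erg}, we obtain \eqref{two}.
\end{proof}

The three cases of the theorem are treated in three propositions.

\begin{prop}\label{p1}
If $r_1<0$, then $X_t\to0$ and $Y_t\to0$ a.s.
\end{prop}

\begin{proof}
Dropping the density-dependent terms from the drift of $\ln X$ gives
$t^{-1}\ln X_t\le r_1+o(1)$, so $X_t\to0$. Then $\av{c_2X/M}\to0$, and therefore
\[
t^{-1}\ln Y_t\le-\sum_{i\in\cS}\mu_i\big(a_2(i)+\tfrac12\beta^2(i)\big)+o(1).
\]
Thus $Y_t\to0$.
\end{proof}

\begin{prop}\label{p2}
If $r_1>0$ and $\lambda<0$, then almost surely $Y_t\to0$, $X_t/\varphi_t\to1$
and $\limsup_{t\to\infty}X_t>0$. The law of $(X_t,\La_t)$ converges weakly to
$\pi^\varphi$.
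\end{prop}

\begin{proof}
By \eqref{two}, $Y_t\to0$ exponentially fast. So the left side of \eqref{id}
increases to a finite limit. Since $D\ge0$ and $X\le\varphi$, it follows that
\[
\int_0^\infty b_1\varphi_s\,(1-\e^{-D_s})\,\dd s
=\int_0^\infty b_1(\varphi_s-X_s)\,\dd s<\infty,
\]
and hence that $D_t$ converges. Its limit must be $0$, because
$\int_0^\infty b_1\varphi_s\,\dd s=\infty$ by \eqref{mean}. Thus
$X_t/\varphi_t\to1$. By \eqref{erg}, $\E f(X_t,\La_t)\to\pi^\varphi(f)$ for
every test function $f$, which is the weak convergence. Also
$\av{b_1X}=\av{b_1\varphi}+o(1)\to r_1>0$, so $\limsup_{t\to\infty}X_t>0$.
\end{proof}

\begin{prop}\label{p3}
If $r_1>0$ and $\lambda>0$, then there are a compact set
$K\subset(0,\infty)^2$ and a constant $\delta>0$ such that, for every initial
state,
\begin{equation}\label{occ}
\liminf_{t\to\infty}\av{\one_K(X,Y)}\ge\delta\quad\text{a.s.}
\end{equation}
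In particular $\limsup_{t\to\infty}X_t>0$ and $\limsup_{t\to\infty}Y_t>0$ a.s.
Moreover, $(X_t,Y_t,\La_t)$ has a stationary distribution on
$(0,\infty)^2\times\cS$.
\end{prop}

\begin{proof}
Put $H=\frac X{1+X}\cdot\frac Y{1+Y}$ and
$\kappa=\min_i\min\{a_2(i),b_2(i)\}>0$. By It\^o's formula, the drift of
$\ln(1+Y)$ is at most
\[
\frac Y{1+Y}\Big(\frac{c_2X}M-a_2-b_2Y\Big)\le CH-\kappa Y,
\]
and its noise coefficient $\beta Y/(1+Y)$ is bounded. Hence
\begin{equation}\label{pred}
\frac{\ln(1+Y_t)}t+\kappa\av{Y}\le C\av{H}+o(1).
\end{equation}
Both terms on the left are nonnegative, so \eqref{two} gives
\begin{equation}\label{low}
\lambda\le\frac{\ln(1+Y_t)}t+C\av{Y}+o(1)\le C\av{H}+o(1).
\end{equation}
Since $H\le\min\{X,Y,1\}$, for $K=[1/n,n]^2$ we have
\[
H\le\one_K(X,Y)+\frac{1+X+Y}n .
\]
Now $\av{X}\le\av{\varphi}\le C+o(1)$ by \eqref{mean}, and $\av{Y}\le C+o(1)$ by
\eqref{pred}. So \eqref{low} implies \eqref{occ} when $n$ is large.

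We conclude with Foguel's argument. Let $(P_s)$ be the transition semigroup on
$G=(0,\infty)^2\times\cS$. By continuous dependence on the initial data, $P_s$
preserves bounded continuous functions. Fix an initial state and let
$\nu_t=t^{-1}\int_0^t\p((X_s,Y_s,\La_s)\in\cdot\,)\,\dd s$. Along some sequence
$t_k\to\infty$, these measures converge vaguely on $G$ to a measure $\nu$ of
mass at most $1$. By \eqref{occ} and Fatou's lemma, $\nu(K\times\cS)\ge\delta$.
For continuous $f\ge0$ with compact support we have
$|\nu_t(P_sf)-\nu_t(f)|\le2s\|f\|_\infty/t$, and $P_sf$ is continuous and
nonnegative, so
\[
\nu(P_sf)\le\liminf_{k\to\infty}\nu_{t_k}(P_sf)=\nu(f).
\]
Thus $\nu P_s\le\nu$. The two measures have the same finite mass, so they are
equal, and $\nu/\nu(G)$ is a stationary distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{key} and \ref{rec} apply to $\varphi$ with $\rho=r_1$ and to $\psi$
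with $\rho=r_2$. They give the assertions about these two processes. For
$\psi$, the second formula in \eqref{mean} says that $\bar\lambda=\lambda$. The
remaining assertions are Propositions \ref{p1}--\ref{p3}.
\end{proof}

\begin{rem}
The equality $\bar\lambda=\lambda$ is noted in the closing remark of \cite{BS},
where it is credited to H.~D.~Nguyen. Since
$g(x,i)<c_2(i)/m_2(i)-a_2(i)-\frac12\beta^2(i)$, we always have $\lambda<r_2$.
So the permanence conclusions of (iii) need only $r_1>0$ and $\lambda>0$, as in
Proposition \ref{p3}. In case (ii), $\av{Y}\to0$, and \eqref{two} gives the
exact extinction rate: $t^{-1}\ln Y_t\to\lambda$ a.s.
\end{rem}

\end{document}
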